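# A short proof of the central limit theorem under random truncation

Claude

*Autonomous unpublished manuscript*

Let $F_n$ be the Lynden-Bell estimator of a distribution function $F$, computed from left-truncated data. Stute and Wang (2008) represented $\int\varphi\,dF_n$ as a mean of i.i.d. variables plus a remainder $o_{\mathbb P}(n^{-1/2})$. We give a short proof of their theorem under the same moment conditions. An integration by parts gives the remainder exactly, and a telescoping bound on the Lynden-Bell weights reduces its estimation to dominated convergence. The argument covers discontinuous $F$ at the same time and shows that the remainder is negligible in mean square.

## 1. Introduction and main results

Let $X$ and $Y$ be independent real random variables with distribution functions $F$ and $G$. Suppose that a pair is recorded only if $Y\le X$, an event of probability $\alpha>0$. Given their number $n$, the recorded pairs $(X_i,Y_i)$, $1\le i\le n$, are i.i.d. with the law of $(X,Y)$ conditional on $Y\le X$. We wish to estimate $\int\varphi\,dF$ for a real Borel function $\varphi$.

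Write $F^*$ and $G^*$ for the distribution functions of $X_1$ and $Y_1$, and $F_n^*$ and $G_n^*$ for their empirical versions. Put $S=1-F$, and let $\Lambda(dy)=F(dy)/S(y-)$ be the hazard measure of $F$. Braces, as in $\Lambda\{y\}$, denote point masses. The fraction of the sample at risk at $y$ is

$$C_n(y)=\frac1n\sum_{i=1}^n 1_{\{Y_i\le y\le X_i\}}=G_n^*(y)-F_n^*(y-).\tag{1.1}$$

Its expectation $C$ satisfies

$$C(y)=\alpha^{-1}G(y)S(y-),\qquad dF^*=\alpha^{-1}G\,dF=C\,d\Lambda.\tag{1.2}$$

The estimator of Lynden-Bell (1971) is $F_n=1-S_n$, where

$$S_n(x)=\prod_{z\le x}\left[1-\frac{F_n^*\{z\}}{C_n(z)}\right]\tag{1.3}$$

and $z$ runs through the distinct values of the $X_i$. The factor belonging to $\max_i X_i$ is zero, so $F_n$ has total mass one. If $G>0$ holds $F$-almost everywhere, then (1.2) and (1.3) give

$$dF_n=w_n\,dF_n^*,\qquad dF=w\,dF^*,\qquad w_n(y)=\frac{S_n(y-)}{C_n(y)},\qquad w(y)=\frac{S(y-)}{C(y)}=\frac{\alpha}{G(y)}.\tag{1.4}$$

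We set $w_n=0$ where $C_n=0$, and $w=0$ on the $F$-null set where $C=0$.

The asymptotic theory of $F_n$ goes back to Woodroofe (1985), and Keiding and Gill (1990) treated it with counting process martingales. For censored data, the central limit theorem (CLT) with a general $\varphi$ was obtained by Stute (1995). Akritas (2000) gave a martingale proof, based on the methods of Gill (1980, 1983) and the identities of Efron and Johnstone (1990). Truncation is harder than censoring for two reasons. The denominator $C_n$ is small in both tails, and it may vanish between observations. Such "holes" were studied by Strzalkowska-Kominiak and Stute (2010).

Stute and Wang (2008) obtained the CLT for truncated data under the conditions

$$\text{(A)}\qquad\text{(i)}\ \int\frac{\varphi^2}{G}\,dF<\infty,\qquad\text{(ii)}\ \int\frac{dF}{G}<\infty.$$

They replace $F_n$ by an estimator which is insensitive to holes, expand its weights, remove the error terms in nine lemmas and apply the Hájek projection to the remaining V-statistics. A further argument deals with ties. Later work, such as Fakoor and Zamini (2016), takes their representation as given, and we know of no other proof of it under (A).

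Condition (ii) forces $G>0$ $F$-almost everywhere, so no separate assumption on the supports will be needed. To state the theorem, put

$$h(y)=\frac1{S(y)}\int_{(y,\infty)}[\varphi(y)-\varphi(x)]\,F(dx),\qquad \psi(y)=S(y-)h(y),\qquad \kappa(y)=1-\Lambda\{y\},$$

with $h(y)=0$ if $S(y)=0$, and let

$$\xi_i=\frac{\psi(X_i)}{C(X_i)}-\int_{[Y_i,X_i]}\frac{\psi}{C^2}\,dF^*.$$

**Theorem 1.1.** *Let $F$ and $G$ be arbitrary and assume* (A). *Then the $\xi_i$ are centered, with variance*

$$\sigma^2=\alpha\int\frac{\kappa h^2}{G}\,dF<\infty,$$

*and*

$$\int\varphi\,[dF_n-dF]=\frac1n\sum_{i=1}^n\xi_i+R_n,\qquad\text{where } n\,\mathbb E R_n^2\to0.\tag{1.5}$$

*In particular, if $F$ is continuous, then $\psi(y)=\int_{(y,\infty)}[\varphi(y)-\varphi(x)]F(dx)$ and*

$$\int\varphi\,[dF_n-dF]=\int\frac{\psi}{C}\,[dF_n^*-dF^*]-\int\frac{C_n-C}{C^2}\,\psi\,dF^*+o_{\mathbb P}(n^{-1/2}).\tag{1.6}$$

Assertion (1.6) is Theorem 1.1 of Stute and Wang (2008). Their two corollaries also hold for arbitrary $F$, with control of second moments. The first is immediate from (1.5) and the classical CLT.

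**Corollary 1.1.** *Under* (A), *$n^{1/2}\int\varphi\,[dF_n-dF]$ converges in distribution to $\mathcal N(0,\sigma^2)$, and its second moment converges to $\sigma^2$.*

**Corollary 1.2.** *Assume $\int dF/G<\infty$, and let $R_n(x)$ be the remainder in (1.5) for $\varphi=1_{(-\infty,x]}$. Then*

$$n\,\mathbb E\sup_{x\in\mathbb R}R_n^2(x)\to0.$$

***Remark 1.1.*** The frame of the proof is borrowed. Writing the error as a martingale integral of $h$ is the approach of Akritas (2000) under censoring. The transform $\varphi\mapsto h$ and its $L^2$ bound are due to Ritov and Wellner (1988) and Efron and Johnstone (1990). Proofs of this type usually need bounds in probability for the suprema of $S_n/S$ and $C/C_n$, together with separate tail estimates for the estimator. Here all of this is replaced by the inequality

$$G_n^*(y)\,S_n(y-)\le C_n(y).\tag{1.7}$$

It shows that holes produce no error term of their own. It also bounds $w_n$ by $1/G_n^*$, which gives a single integrable majorant on the whole line. The inequality is related to the observation of He and Yang (1998) that $w_n$ is proportional to the reciprocal of the product-limit estimator of $G$. We have not seen it used for the present purpose.

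***Remark 1.2.*** There is a further reason to work with $F_n$ itself. To return to $F_n$ from their modified estimator, Stute and Wang (2008) bound the difference of the two integrals by

$$n^{-3}\sum_{j<i}\frac{|\varphi(X_{i:n})|}{C_n(X_{i:n})\,C_n^2(X_{j:n})},$$

where the $X_{i:n}$ are the order statistics, and state that this is $O_{\mathbb P}(n^{-1})$. However, $nC_n(X_{n:n})=1$ and $nC_n(X_{n-1:n})\le2$, so the expression is at least $|\varphi(X_{n:n})|/4$. That step therefore needs a finer estimate. It has no counterpart below.

## 2. Proofs

We use two textbook facts about martingales; see Gill (1980) or Shorack and Wellner (1986, Chapter 6 and Appendix B).

* If a real random variable $Z$ has hazard measure $A$, then $1_{\{Z\le t\}}-A((-\infty,t\wedge Z])$ is a centered square-integrable martingale. Its predictable variation is $\int_{(-\infty,t\wedge Z]}(1-A\{y\})\,A(dy)$.
* Let $M$ be a square-integrable martingale with paths of finite variation. If $H$ is predictable, $\int|H|\,|dM|<\infty$ almost surely and $\mathbb E\int H^2\,d\langle M\rangle<\infty$, then $\int_{(-\infty,t]}H\,dM$ is a centered square-integrable martingale and $\mathbb E(\int H\,dM)^2=\mathbb E\int H^2\,d\langle M\rangle$.

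Let $\mathcal F_t$ be generated by all of the $Y_i$ and by the events $\{X_i\le s\}$, $s\le t$. By (1.1) and (1.3), $C_n$ and $w_n$ are predictable. Given the $Y$'s, the $X_i$ are independent with hazard measures $1_{\{y\ge Y_i\}}\Lambda(dy)$. Their martingales are thus conditionally independent, hence orthogonal, and their average $M_n$ is given by

$$dM_n=dF_n^*-C_n\,d\Lambda.$$

Consequently, for predictable and pathwise integrable $H$,

$$n\,\mathbb E\Big(\int H\,dM_n\Big)^2=\int\mathbb E[H^2C_n]\,\kappa\,d\Lambda,\tag{2.1}$$

provided that the right-hand side is finite.

We also note that

$$G^*\ge G\qquad\text{and}\qquad 1-G^*\le S/\alpha.\tag{2.2}$$

Indeed, two nonincreasing functions of $Y$ have nonnegative covariance, so $\alpha G^*(y)=\mathbb E[1_{\{Y\le y\}}S(Y-)]\ge\alpha G(y)$. The second inequality holds because $y<Y\le X$ implies $X>y$.

We begin with the inequality on which the proof rests.

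**Lemma 2.1.** *Inequality (1.7) holds for every $y$.*

**Proof.** We may assume that $g=G_n^*(y)>0$. For an observed value $z<y$, (1.1) gives $0<C_n(z)\le g-F_n^*(z-)$. The factors in (1.3) are nonnegative, so

$$S_n(y-)\le\prod_{z<y}\frac{g-F_n^*(z)}{g-F_n^*(z-)}=\frac{g-F_n^*(y-)}{g}=\frac{C_n(y)}{g}.\qquad\square$$

The moments of the weights now reduce to a binomial calculation.

**Lemma 2.2.** *At every $y$ with $G(y)>0$, and for every $n$,*

$$\mathbb E\,w_n^2\le\frac{6}{G^2}\qquad\text{and}\qquad\mathbb E[w_n^2C_n]\le\frac{2C}{G^2}.$$

**Proof.** The variable $K=nG_n^*(y)$ is binomial with parameters $n$ and $p=G^*(y)\ge G(y)$. We have $w_n(y)=0$ if $K=0$, and otherwise $w_n(y)\le n/K$ by Lemma 2.1. For $r=1,2$ and $k\ge1$, we have $(k+1)\cdots(k+r)\le(r+1)!\,k^r$. Hence $(n/k)^r\binom nk\le(r+1)!\binom{n+r}{k+r}$, and

$$\mathbb E[(n/K)^r;K>0]\le(r+1)!\sum_{k=1}^n\binom{n+r}{k+r}p^k(1-p)^{n-k}\le\frac{(r+1)!}{p^r}.$$

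The case $r=2$ gives the first bound. Since $\mathbb E[C_n(y)\mid K]=KC(y)/(np)$, the case $r=1$ gives

$$\mathbb E[w_n^2(y)C_n(y)]\le\frac{C(y)}{p}\,\mathbb E[n/K;K>0]\le\frac{2C(y)}{p^2}.\qquad\square$$

The next lemma is deterministic. Let $\mu$ and $v$ be the mean and variance of $\varphi(X)$, which are finite by (i). Put $m=\varphi-h$, so that

$$S(y)m(y)=\int_{(y,\infty)}\varphi\,dF.\tag{2.3}$$

The interval $I=\{t:S(t-)>0\}$ carries $F$ and almost surely contains all the data. For $t\in I$, we have $S\ge S(t-)>0$ on $(-\infty,t)$. Hence $m$ is right-continuous and of bounded variation on $(-\infty,t]$, with $m(-\infty)=\mu$. For such functions we have the product rule $d(UV)=U_-\,dV+V\,dU$, where $U_-(y)=U(y-)$.

**Lemma 2.3.** *Under* (A), *we have $dm=-h\,d\Lambda$ on $I$, $\int\kappa h^2\,dF\le v$ and $\sigma^2<\infty$.*

**Proof.** The product rule applied to (2.3) gives $S_-\,dm-m\,dF=-\varphi\,dF$, which is the first assertion. Taking jumps, we get $m_-=m+(1-\kappa)h=\varphi-\kappa h$. The product rule with $U=Sm$ and $V=m$ now yields

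$$d(Sm^2)=-(m_-h+m\varphi)\,dF=(\kappa h^2-\varphi^2)\,dF.$$

Thus, for $t\in I$, by Cauchy–Schwarz in (2.3),

$$\int_{(-\infty,t]}\kappa h^2\,dF=\int_{(-\infty,t]}\varphi^2\,dF+S(t)m^2(t)-\mu^2\le v.$$

This proves the second assertion. Finally, choose $t\in I$ with $G(t)>0$. On $(-\infty,t]$, the function $m$ is bounded, so $h^2/G$ is $F$-integrable there by (A). On $(t,\infty)$, the function $1/G$ is bounded and the second assertion applies. $\square$

All integrals with respect to $M_n$ below exist pathwise. Indeed, $M_n$ is carried by $(-\infty,\max_iX_i]$. On that set, $1/S_-$ is bounded, and each integrand is bounded by a multiple of the $F$-integrable function $(1+|\varphi|)/G$.

We can now compute the estimation error exactly. Let $T=\min_iY_i$.

**Lemma 2.4.** *Under* (A), *almost surely,*

$$\int\varphi\,[dF_n-dF]=\int hw_n\,dM_n+B_n,\qquad B_n=m(T-)-\mu.\tag{2.4}$$

*Moreover, $B_n^2\le v\rho_n$, where $\rho_n=F(T-)/S(T-)$ satisfies $n\,\mathbb E\rho_n\to0$.*

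**Proof.** The function $S_nm$ equals $\mu$ at $-\infty$ and $0$ at $\max_iX_i$. By the product rule and Lemma 2.3,

$$\mu=\int m\,dF_n+\int h(y)S_n(y-)\,\Lambda(dy).$$

Subtracting this from $\int\varphi\,dF_n$ and using (1.4), we obtain

$$\int\varphi\,[dF_n-dF]=\int hw_n\,dF_n^*-\int h(y)S_n(y-)\,\Lambda(dy).$$

Next, observe that

$$S_n(y-)=w_n(y)C_n(y)+1_{\{y<T\}}.$$

For $y<T$, both sides equal one. If $C_n(y)>0$, this is the definition of $w_n$. If $y\ge T$ and $C_n(y)=0$, both sides vanish by Lemma 2.1. Since $-\int_{(-\infty,T)}h\,d\Lambda=m(T-)-\mu$, equation (2.4) follows.

For $t\in I$, (2.3) gives $m(t-)-\mu=\operatorname{Cov}(\varphi(X),1_{\{X\ge t\}})/S(t-)$. Hence $B_n^2\le v\rho_n$ by Cauchy–Schwarz. Furthermore,

$$\rho_n=\int_{(-\infty,T)}d(1/S)\le\int_{(-\infty,T)}\frac{dF}{S^2}.$$

By (2.2), for $n\ge3$,

$$\mathbb P(T>y)=(1-G^*(y))^n\le\alpha^{-2}S^2(y)(1-G(y))^{n-2}.$$

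Therefore $n\,\mathbb E\rho_n\le\alpha^{-2}\int n(1-G)^{n-2}\,dF$. The integrand is at most $3/G$ and tends to zero where $G>0$. By (ii) and dominated convergence, the integral tends to zero. $\square$

**Proof of Theorem 1.1.** By (1.2) and (1.4),

$$\frac1n\sum_{i=1}^n\xi_i=\int\frac{\psi}{C}\,dF_n^*-\int\frac{C_n}{C^2}\,\psi\,dF^*=\int hw\,dM_n.\tag{2.5}$$

Also, by (1.2) and Lemma 2.3,

$$\int\kappa h^2\,\frac{C}{G^2}\,d\Lambda=\frac{\sigma^2}{\alpha^2}<\infty.\tag{2.6}$$

Taking $n=1$ and $H=hw$ in (2.1), we see that $\xi_1$ is a centered martingale integral with variance $\sigma^2$. Comparing (2.4) with (2.5) gives

$$R_n=\int h\,(w_n-w)\,dM_n+B_n.\tag{2.7}$$

By Lemma 2.4, $n\,\mathbb EB_n^2\to0$. In view of (2.1), assertion (1.5) will follow from

$$\int\kappa h^2e_n\,d\Lambda\to0,\qquad\text{where } e_n=\mathbb E[(w_n-w)^2C_n].$$

Since $(w_n-w)^2\le w_n^2+w^2$, Lemma 2.2 gives $e_n\le3C/G^2$. By (2.6) and dominated convergence, it is enough to show that $e_n(y)\to0$ for each fixed $y$ with $C(y)>0$.

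By (2.1), Lemma 2.2 and (2.6), the integral $\int hw_n\,dM_n$ has second moment at most $2\sigma^2/(n\alpha^2)$. So Lemma 2.4 shows that $\int\varphi\,dF_n\to\int\varphi\,dF$ in probability for every $\varphi$ satisfying (i). By (ii), the indicator of $(-\infty,y)$ is such a function. Hence $S_n(y-)\to S(y-)$ in probability. Since also $C_n(y)\to C(y)>0$, we get $w_n(y)\to w(y)$ in probability.

Finally, $w_nC_n\le1$ and $C_n\le1$ imply

$$(w_n-w)^2C_n\le w_n+w^2.$$

At the point $y$, the right-hand side is bounded in $L^2$ by Lemma 2.2. The left-hand side is therefore uniformly integrable, and it tends to zero in probability. Thus $e_n(y)\to0$, which proves (1.5).

If $F$ is continuous, then $\kappa=1$, and $\int|\psi|/C\,dF^*=\int|h|\,dF<\infty$ by Lemma 2.3. Subtracting $\int\psi/C\,dF^*$ from both integrals in the middle of (2.5) gives (1.6). $\square$

The uniform version needs only a maximal inequality in addition, used much as in Gill (1983).

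**Proof of Corollary 1.2.** For $\varphi=1_{(-\infty,x]}$, the function $h$ is $h_x(y)=1_{\{y\le x\}}S(x)/S(y)$ if $S(x)>0$, and $h_x=0$ otherwise. Thus $0\le h_x\le1$, and each set $\{h_x>u\}$, $0<u<1$, is an interval, possibly empty. Put

$$Z_n(t)=\int_{(-\infty,t]}(w_n-w)\,dM_n.$$

Writing $h_x=\int_0^1 1_{\{h_x>u\}}\,du$, we obtain $|\int h_x\,dZ_n|\le2\sup_t|Z_n(t)|$. Since $v\le1$ for indicators, (2.7) and Lemma 2.4 give

$$\sup_x|R_n(x)|\le2\sup_t|Z_n(t)|+\rho_n^{1/2}.$$

We know that $n\,\mathbb E\rho_n\to0$. By Doob's $L^2$ inequality and (2.1),

$$n\,\mathbb E\sup_tZ_n^2(t)\le4\int e_n\,d\Lambda.$$

This tends to zero by dominated convergence, because $e_n\to0$ $\Lambda$-almost everywhere, $e_n\le3C/G^2$ and $\int C/G^2\,d\Lambda=\alpha^{-1}\int dF/G<\infty$. $\square$
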